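\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbb A}

\title{Continuity of the strain rate of weak solutions to planar viscoplastic
flow equations up to a no-slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the time-dependent motion of a Bingham fluid in a smooth bounded planar
domain, under the no-slip condition. Duvaut and Lions showed that this problem
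has a unique weak solution. We prove that, for every initial velocity of finite
energy, its strain rate is continuous in space and time at positive times,
across the yield surface and up to the boundary. The same holds for
shear-thinning Herschel--Bulkley fluids when convection is neglected. We
truncate the strain rate near zero, as Tsubouchi did for scalar equations
involving the one-Laplacian. No maximum principle is available here. The
degenerate case is instead settled by a Liouville theorem, and the
non-degenerate case by an iterated comparison with generalized Stokes flows,
which needs no decay estimate for the pressure.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
Our subject is the planar Bingham system
\begin{equation}\label{bingham}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u-g\divx\frac{\E u}{|\E u|}+\nabla\pi=f,
\qquad \divx u=0\qquad\text{in }\Omega_T:=\Omega\times(0,T),
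\end{equation}
with $u=0$ on $\partial\Omega\times(0,T)$ and $u(\cdot,0)=u_0$. The domain
$\Omega\subset\R^2$ is bounded and smooth, and $\nu,g,T$ are positive
constants. The unknowns are the velocity $u$ and the pressure $\pi$, and
$\E u:=\frac12(\nabla u+\nabla u^{\top})$ is the strain rate. Where $\E u=0$,
the quotient $\E u/|\E u|$ is only required to have norm at most one.

Existence and uniqueness of weak solutions are due to Duvaut and Lions
\cite[Chapter VI]{DL}. The model divides the material into a flowing part
$\{\E u\ne0\}$ and a rigid part $\{\E u=0\}$, so a basic question is whether
$\E u$ is continuous. Seregin \cite{Se} proved this for \emph{stationary}
flows in the \emph{interior} of $\Omega$. To our knowledge the question has
remained open for time-dependent flows, and at a no-slip boundary even for
stationary ones. We answer it affirmatively, assuming throughout that
\begin{equation}\label{data}
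u_0\in L^2_\sigma(\Omega),\qquad f\in L^q(\Omega_T)\ \text{ with }4<q<\infty,
\qquad \partial_tf\in L^2(\Omega_T).
\end{equation}

To include other materials, we write the problem as
\begin{equation}\label{general}
\partial_tu+\theta(u\cdot\nabla)u-\divx S+\nabla\pi=f,\qquad
S\in\partial W(\E u),\qquad\divx u=0,
\end{equation}
with a convex potential $W$ and $\theta\in\{0,1\}$. The system \eqref{bingham}
corresponds to $W(\xi)=g|\xi|+\nu|\xi|^2$ and $\theta=1$.

\subsection{Our strategy}
For the Bingham potential, the ratio of the eigenvalues of $\nabla^2W(\xi)$ is
$1+g/(2\nu|\xi|)$. Thus \eqref{bingham} is uniformly parabolic on
$\{|\E u|\ge\delta\}$ for each $\delta>0$, but not near the rigid part. For the
scalar equation $\partial_tu-\Delta_1u-\Delta_pu=f$, Tsubouchi \cite{Ts} dealt
with the same obstacle by means of the truncation
\[
\mathcal G_\delta(\xi):=(|\xi|-\delta)_+\frac{\xi}{|\xi|}.
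\]
For fixed $\delta$, he separates a degenerate case from a non-degenerate case,
in which the mean gradient stays away from zero and the equation can be
linearized. All constants may blow up as $\delta\to0$. Continuity survives
because the truncation changes the gradient by at most $\delta$. We adopt this
scheme, but both cases need different proofs.

In the degenerate case, \cite{Ts} uses that the modulus of the gradient is a
subsolution. The pressure and the symmetric gradient destroy that argument. We
show instead that the mean oscillation of $\nabla u$ is uniformly small on all
small cylinders. In the plane one has $\partial_tu\in L^4$, and this norm is
scale invariant. Hence blow-up limits are stationary flows in a plane or a
half-plane, and monotonicity of the stress forces them to be affine.

In the non-degenerate case, the usual decay estimate on shrinking cylinders is
not available at the boundary, because the unsteady Stokes system has no purely
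local smoothing there (see \cite{SS}). We therefore stay at a single scale. Let
$e$ be the deviation of $\E u$ from its non-zero mean. A comparison with a
generalized Stokes flow approximates $e$ by a H\"older continuous field, with an
$L^2$-error controlled by the part of $e$ that exceeds a fixed level. Smallness
of the mean oscillation then shows that this part is much smaller on a slightly
smaller cylinder. By iteration it vanishes. The pressure enters only through a
bound at the initial scale.

\subsection{Literature overview and comparisons}
Truncated gradients were used for very degenerate elliptic equations in
\cite{SV,CF,BDGP}, on which \cite{Ts} builds. For recent results on planar
scalar equations, see \cite{La,LT}. The theorem of \cite{Ts} covers
unidirectional Bingham flow in a pipe, where the velocity is a scalar and the
pressure gradient is a datum.

For stationary Bingham flows, Fuchs and Seregin obtained interior second
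derivatives and partial regularity \cite{FS1}, \cite[Chapter 3]{FS2}. The closest
result to ours is the interior continuity theorem \cite{Se} quoted above. The
planar evolution problem was studied further in \cite{LS}. Boundary
$W^{2,2}$-regularity is proved in \cite{FK} for a perfect slip condition and a
yield stress vanishing on the boundary. For planar fluids without a yield
stress, H\"older continuity of $\nabla u$ is shown in \cite{KMS,Ka}. These
works follow Ne\v cas and \v Sver\'ak \cite{NS}: they improve the integrability
of $\partial_tu$ and then treat each time slice as a stationary problem. The
improvement relies on an upper bound for the viscosity, which \eqref{bingham}
lacks.

We also use time slices as in \cite{NS}, and we borrow two further ideas. The
inequality \eqref{hole} is a hole-filling estimate of the kind found in
\cite{FrS,FS2}. Absorbing a superlinear error by smallness in BMO goes back to
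John \cite{Jo}, and Lemma \ref{interp} is a local form of an inequality in
\cite{KT}.

\subsection{Mathematical models}
A viscoplastic material deforms only where its stress exceeds the yield value
$g$. Above this value a Bingham fluid responds linearly. A shear-thinning
Herschel--Bulkley fluid follows a power law, with potential
\begin{equation}\label{HB}
W(\xi)=g|\xi|+\tfrac1p|\xi|^p,\qquad g\ge0,\quad 1<p<2.
\end{equation}
The choice $\theta=0$ describes slow flows. Our results show that the flowing
region is relatively open and that the equations hold there in the strong
sense. In particular, the yield surface is a well-defined closed set, on which
the strain rate vanishes continuously.

\subsection{Notations, main results and outline of the paper}
Let $\mathbb S$ be the space of symmetric trace-free $2\times2$ matrices, with
$|\xi|^2=\xi:\xi$. Potentials are defined on $\mathbb S$. We write
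$(\nabla u)_{ij}=\partial_ju_i$ and $\nabla^\perp=(-\partial_2,\partial_1)$.
The spaces $L^2_\sigma$ and $V_p$ are the closures of the solenoidal fields in
$C_c^\infty(\Omega;\R^2)$ in $L^2$ and in $W^{1,p}$. The mean of $\phi$ over
$D$ is $(\phi)_D$. For $z=(x,t)$ with $x\in\overline\Omega$ we set
\[
\Omega_r(x):=\Omega\cap B_r(x),\qquad I_r(t):=(t-r^2,t+r^2),\qquad
Q_r(z):=\Omega_r(x)\times I_r(t).
\]
We put $\alpha:=1-4/q$. H\"older continuity and the seminorm $[\,\cdot\,]_\alpha$
refer to the distance $|x-y|+|t-s|^{1/2}$. The space $W^{2,1}_q$ consists of
the fields with $u,\nabla u,\nabla^2u,\partial_tu\in L^q$.

We call $(x_0,R)$ \emph{admissible} if $R\le R_0$ and either
$B_{2R}(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. Here
$R_0=R_0(\Omega)\le1/4$ is small. In particular,
$d:=\operatorname{dist}(\cdot,\partial\Omega)$ is smooth where $d\le2R_0$, and
for admissible pairs and $s\le2R$ the sets $s^{-1}\Omega_s(x_0)$ are uniformly
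bi-Lipschitz to a square.

\begin{definition}
Let $W$ have growth of order $p\in(1,2]$, with $p=2$ if $\theta=1$. A field
$u\in C([0,T];L^2_\sigma)\cap L^p(0,T;V_p)$ with
$\partial_tu\in L^{p'}(0,T;V_p')$ and $u(0)=u_0$ is a \emph{weak solution} of
\eqref{general} if there is $S\in L^{p'}(\Omega_T;\mathbb S)$ such that
$S\in\partial W(\E u)$ a.e.\ and, for a.e.\ $t$,
\[
\langle\partial_tu,\varphi\rangle+\int_\Omega(S-\theta\,u\otimes u):\nabla\varphi
=\int_\Omega f\cdot\varphi\qquad\text{for all }\varphi\in V_p.
\]
\end{definition}

For the potentials used below, the weak solution exists and is unique
\cite{DL,Br}. When $\theta=0$, it is the gradient flow in $L^2_\sigma$ of
$v\mapsto\int_\Omega W(\E v)$, forced by the projection of $f$.

\begin{theorem}\label{main}
Assume \eqref{data}, and let $u$ be the weak solution of \eqref{bingham}.
\begin{enumerate}
\item[(i)] $\E u$ is continuous on $\overline\Omega\times(0,T)$.
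\item[(ii)] Each point of $\overline\Omega\times(0,T)$ with $\E u\ne0$ has a
relative neighbourhood in which $u\in W^{2,1}_q$ and $\nabla u$ is
$\alpha$-H\"older continuous. Consequently $\mathcal G_\delta(\E u)$ is locally
$\alpha$-H\"older continuous on $\overline\Omega\times(0,T)$ for every
$\delta>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainHB}
Under \eqref{data}, conclusions {\rm(i)} and {\rm(ii)} also hold for the weak
solution of \eqref{general} with $\theta=0$ and the potential \eqref{HB}.
\end{theorem}

Stationary flows are included as time-independent solutions. We do not prove
continuity of the vorticity at the yield surface, and the method is restricted
to two dimensions.

Section \ref{S2} deduces both theorems from Propositions \ref{deg} and
\ref{nondeg}. Section \ref{S3} collects estimates on time slices. Proposition
\ref{deg} is proved in Section \ref{S4}, and Proposition \ref{nondeg} in
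Section \ref{S5}.

\section{Reduction to a normalized problem}\label{S2}
\subsection{Estimates of time derivatives}
The following estimate is classical (compare \cite[Chapter VI]{DL}). We include
the computation because the dependence of the constant matters. We use
$2\|\E v\|_2^2=\|\nabla v\|_2^2$ and Ladyzhenskaya's inequality
$\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2$ for $v\in V_2$.

\begin{lemma}\label{time}
Let $W(\xi)=\nu|\xi|^2+j(|\xi|)$, where $\nu>0$ and $j$ is convex,
non-decreasing and Lipschitz, with $j(0)=0$. The weak solution of
\eqref{general} satisfies
\[
\iint_{\Omega_T}W(\E u)+\esssup_{0<t<T}t^2\|\partial_tu\|_2^2
+\nu\int_0^Tt^2\|\nabla\partial_tu\|_2^2\,dt\le C.
\]
If $\theta=0$, then $C$ does not depend on $\nu$ or $j$.
\end{lemma}
\begin{proof}
It suffices to estimate the Galerkin approximations, with $j(|\cdot|)$
mollified and normalized to vanish at zero. Testing with $u$ bounds
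$\sup_t\|u\|_2$ and $\iint W(\E u)$. It also bounds
$\|\nabla u\|_{L^2(\Omega_T)}$ and $\|u\|_{L^4(\Omega_T)}$ by constants
depending on $\nu$. Put $w:=\partial_tu$ and
\[
X:=\int_0^Tt\|w\|_2^2\,dt,\qquad
Y:=\sup_tt^2\|w\|_2^2+\nu\int_0^Tt^2\|\nabla w\|_2^2\,dt.
\]
Testing with $tw$ gives
\[
X\le\iint_{\Omega_T}W(\E u)+\int_0^Tt\big(\|f\|_2\|w\|_2
+\theta\|u\|_4^2\|\nabla w\|_2\big)dt,
\]
so $X\le C+\theta C_\nu Y^{1/2}$. Next, differentiate the equation in time and
test with $t^2w$. The convective term is at most
$\theta t^2\|\nabla u\|_2\|w\|_4^2$, whence
\[
\frac d{dt}\big(t^2\|w\|_2^2\big)+\nu t^2\|\nabla w\|_2^2
\le2t\|w\|_2^2+\big(1+\theta C_\nu\|\nabla u\|_2^2\big)t^2\|w\|_2^2
+t^2\|\partial_tf\|_2^2.
\]
Gronwall's lemma gives $Y\le C(1+X)$. The two inequalities bound $Y$.
\end{proof}

We also recall the estimates for the stationary Stokes problem
$-\Delta v+\nabla\pi=F$, $v\in V_2$, $(\pi)_\Omega=0$ \cite[\S IV.6]{Ga}:
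\begin{equation}\label{stokes}
\|\nabla v\|_s+\|\pi\|_s\le C_s\|F\|_{W^{-1,s}}\quad(2\le s<\infty),\qquad
\|v\|_{W^{2,2}}+\|\pi\|_{W^{1,2}}\le C\|F\|_2.
\end{equation}
In the plane, $L^2\subset W^{-1,s}$ for every $s<\infty$.

\subsection{Uniform a priori estimates and proof of Theorem \ref{main}}
\begin{definition}
Let $K\ge1$, and let $I$ be a bounded open interval. We call
$u\in L^2(I;V_2)$ a \emph{$K$-normalized solution} if
\begin{equation}\label{norm}
\partial_tu-\Delta u+\nabla\pi=\divx Z+h,\qquad Z\in\partial J(\E u)
\qquad\text{in }\Omega\times I,
\end{equation}
where $J(\xi)=j(|\xi|)$ with $j\in C[0,\infty)\cap C^3(0,\infty)$, and
\begin{gather}
j',j''\ge0,\qquad j'(s)+sj''(s)+s^2|j'''(s)|\le K,\label{law}\\
\|\partial_tu\|_{L^\infty(I;L^2)}+\|h\|_{L^\infty(I;L^2)}
+\|h\|_{L^q(\Omega\times I)}\le K.\label{bounds}
\end{gather}
\end{definition}

A time is \emph{regular} if \eqref{norm} and
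$\|\partial_tu\|_2+\|h\|_2\le K$ hold on its slice. Almost every time is
regular. For $I_r(t_0)\subset I$ and $z_0=(x_0,t_0)$ we define
\[
\Phi(z_0,r):=\sup_{t\in I_r(t_0)\text{ regular}}
\Big(\fint_{\Omega_r(x_0)}|\nabla u(x,t)-(\nabla u)_{Q_r(z_0)}|^2\,dx\Big)^{1/2}.
\]
In the next three statements and in Sections \ref{S3}--\ref{S5}, $u$ is a
$K$-normalized solution. Constants may depend on $\Omega$, $q$ and $K$, but not
on $I$.

\begin{theorem}\label{key}
For each $\delta\in(0,1)$ there is $\vartheta>0$ with the following property.
If $\rho\le\vartheta$, $I_\rho(t_*)\subset I$ and
$\|\partial_tu\|_{L^4(\Omega\times I_\rho(t_*))}\le\vartheta$, then
\[
|\E u(z)-(\E u)_{Q_{\rho/100}(z)}|\le6\delta\qquad
\text{for a.e. }z\in\Omega\times I_{\rho/2}(t_*).
\]
\end{theorem}

The proof combines two propositions. The first requires no lower bound on the
strain rate, and so it covers the degenerate case.

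\begin{proposition}\label{deg}
For each $\varepsilon>0$ there is $\vartheta>0$ such that
$\Phi(z_0,r)\le\varepsilon$ whenever $r\le\vartheta$, $I_r(t_0)\subset I$ and
$\|\partial_tu\|_{L^4(\Omega\times I_r(t_0))}\le\vartheta$.
\end{proposition}

\begin{proposition}\label{nondeg}
For each $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property.
Let $\rho\le\varepsilon$ and $I_\rho(t_*)\subset I$, and assume that
\begin{equation}\label{small}
\Phi(z',r')\le\varepsilon\qquad\text{whenever }
Q_{r'}(z')\subset\Omega\times I_\rho(t_*).
\end{equation}
If $z\in\overline\Omega\times I_{\rho/2}(t_*)$, $r\le\rho/100$ and
$|(\E u)_{Q_r(z)}|\ge2\delta$, then
\[
|\E u-(\E u)_{Q_r(z)}|\le\delta\qquad\text{a.e. in }Q_r(z).
\]
Moreover, $u\in W^{2,1}_q(Q_r(z))$, and $\nabla u$ is $\alpha$-H\"older
continuous there.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{key}]
The means of $\E u$ over $Q_r(z)$ and $Q_{r/2}(z)$ differ by at most
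$C_0\Phi(z,r)$, where $C_0=C_0(\Omega)$. Take $\varepsilon\le\delta/C_0$ as in
Proposition \ref{nondeg}, and then $\vartheta\le\varepsilon$ as in Proposition
\ref{deg}. Then \eqref{small} holds.

Let $z$ be a Lebesgue point of $\E u$ with respect to parabolic cylinders. Let
$\xi_l$ be the mean of $\E u$ over $Q_{2^{-l}\rho/100}(z)$. Then
$\xi_l\to\E u(z)$ and $|\xi_{l+1}-\xi_l|\le\delta$. If $|\xi_0|\ge2\delta$,
Proposition \ref{nondeg} gives $|\E u(z)-\xi_0|\le\delta$.

Suppose that $|\xi_0|<2\delta$. If $|\xi_l|<2\delta$ for every $l$, then
$|\E u(z)|\le2\delta$. Otherwise the first index with $|\xi_l|\ge2\delta$
satisfies $|\xi_l|\le3\delta$, and Proposition \ref{nondeg} at that radius gives
$|\E u(z)|\le4\delta$. In both cases $\mathcal G_{4\delta}(\E u(z))=0$, and so
$|\E u(z)-\xi_0|\le6\delta$.
\end{proof}

\begin{corollary}\label{cor}
A normalized solution with $\partial_tu\in L^4(\Omega\times I)$ satisfies
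{\rm(i)} and {\rm(ii)} of Theorem \ref{main} on $\overline\Omega\times I$.
\end{corollary}
\begin{proof}
As $\rho\to0$, the norm $\|\partial_tu\|_{L^4(\Omega\times I_\rho(t_*))}$ tends
to zero uniformly in $t_*$. Since $\delta$ is arbitrary in Theorem \ref{key},
the continuous maps $z\mapsto(\E u)_{Q_r(z)}$ converge to $\E u$ in
$L^\infty(\Omega\times I')$ as $r\to0$, for every $I'\Subset I$. This proves
(i). If $\E u(z)\ne0$, apply Propositions \ref{deg} and \ref{nondeg} with
$2\delta<|\E u(z)|$ and small $\rho$. The last assertion of (ii) follows because
$\mathcal G_\delta$ is Lipschitz and $\mathcal G_\delta(\E u)$ vanishes near
$\{\E u=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau>0$. By Lemma \ref{time}, on $(\tau,T)$ we have
$\partial_tu\in L^\infty(L^2)\cap L^2(V_2)$. Hence $\partial_tu\in L^4$ and
$u\in L^\infty(V_2)$. It follows that $u\otimes u\in L^\infty(L^q)$. Moreover,
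$f\in L^\infty(L^2)$ by \eqref{data}, and $|S-2\nu\E u|\le g$. Applying
\eqref{stokes} on time slices gives $\nabla u\in L^\infty(L^q)$, and therefore
$(u\cdot\nabla)u\in L^\infty(L^q)$.

After the change of time $t\mapsto\nu t$, $u$ is thus a normalized solution,
with $j(s)=gs/\nu$ and $h=(f-(u\cdot\nabla)u)/\nu$. Corollary \ref{cor} applies,
and $\tau$ is arbitrary.
\end{proof}

\subsection{Approximation problems and proof of Theorem \ref{mainHB}}
We modify \eqref{HB} for large strain rates. Fix a smooth non-increasing
function $\beta$ on $(0,\infty)$ such that $\beta(s)\ge s^{p-2}$, with equality
for $s\le1$, and such that $\beta$ equals a constant $\beta_\infty>0$ for
$s\ge2$. For $\omega\ge1$ let $W_\omega(\xi):=\Psi_\omega(|\xi|)$, where
\[
\Psi_\omega(0)=0,\qquad\Psi_\omega'(0)=g,\qquad
\Psi_\omega''(s)=(p-1)\omega^{p-2}\beta(s/\omega).
\]
Then $W_\omega\ge W$, and the two potentials and their subdifferentials agree
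on $\{|\xi|\le\omega\}$. Also, $W_\omega$ has the form required in Lemma
\ref{time}, with $\nu_\omega:=\frac12(p-1)\beta_\infty\omega^{p-2}$. Note that
$\omega\nu_\omega\to\infty$. Put $\tau_\omega:=\omega^{-(p-1)/4}$.

\begin{lemma}\label{halve}
For each $M>0$ there is $\omega_0\ge1$ with the following property. Let
$\omega\ge\omega_0$, and let $v$ solve \eqref{general} on
$(t_1,t_2)\subset(0,T)$ with $\theta=0$ and potential $W_\omega$. Assume that
\begin{equation}\label{M}
\|\partial_tv\|_{L^\infty(t_1,t_2;L^2)}
+\|\E v\|_{L^1(\Omega\times(t_1,t_2))}\le M.
\end{equation}
Then $|\E v|\le\omega/2$ in $\Omega\times(t_1+\tau_\omega,t_2-\tau_\omega)$,
and $v$ satisfies {\rm(i)} and {\rm(ii)} on $\overline\Omega\times(t_1,t_2)$.
\end{lemma}
\begin{proof}
The field $\tilde v(x,t):=\omega^{-1}v(x,t/\nu_\omega)$ solves \eqref{norm}
with
\[
h=\frac{f(x,t/\nu_\omega)}{\omega\nu_\omega},\qquad
j'(s)=\frac g{\omega\nu_\omega}+\frac2{\beta_\infty}\int_0^s(\beta-\beta_\infty).
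\]
It is therefore $K$-normalized, with $K$ independent of $\omega$.

Let $w$ be a difference quotient of $v$ in time, and let $F$ be the
corresponding quotient of $f$. Monotonicity gives
$\frac12\frac d{dt}\|w\|_2^2+\nu_\omega\|\nabla w\|_2^2\le\|F\|_2\|w\|_2$. Hence
$\nu_\omega\iint|\nabla\partial_tv|^2\le C(M,f)$, and Ladyzhenskaya's inequality
yields $\|\partial_t\tilde v\|_{L^4}\le C/(\omega\nu_\omega)$. Corollary
\ref{cor} now gives (i) and (ii).

For large $\omega$, Theorem \ref{key} applies with $\delta=1/24$ and
$\rho^2=\nu_\omega\tau_\omega$. By \eqref{M},
\[
|(\E\tilde v)_{Q_{\rho/100}}|\le C\rho^{-4}\nu_\omega\omega^{-1}M
\le CM\omega^{-(p-1)/2}\le\tfrac14.
\]
Thus $|\E\tilde v|\le1/2$ at all times whose distance from the endpoints exceeds
$\rho^2$. This is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainHB}]
Let $u_k$ be the weak solution with potential $W_{2^k}$ and data $u_0,f$. The
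functionals $\int W_{2^k}(\E\,\cdot)$ converge to $\int W(\E\,\cdot)$ on
$L^2_\sigma$ in the sense of Mosco. Indeed, they dominate this weakly lower
semicontinuous limit, and they eventually agree with it on each solenoidal test
field. Mosco convergence implies convergence of the gradient flows
\cite[Chapter 3]{At}, so $u_k\to u$ in $C([0,T];L^2_\sigma)$.

Fix a small $\tau>0$. By Lemma \ref{time}, every $u_k$ satisfies \eqref{M} on
$(\tau,T)$ with the same $M$, and hence so does $u$. Choose $m$ with
$2^m\ge\omega_0(M)$ and $\sum_{l\ge m}\tau_{2^l}\le\tau$. A solution for
$W_\omega$ with $|\E v|\le\omega/2$ is also a solution for $W_{\omega/2}$. We
may therefore apply Lemma \ref{halve} to $u_k$ successively with
$\omega=2^k,2^{k-1},\dots,2^m$. This gives $|\E u_k|\le2^m$ in
$\Omega\times(2\tau,T-\tau)$ for all $k\ge m$.

The bound passes to $u$. Thus $u$ solves the system with potential $W_{2^m}$ on
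$(2\tau,T-\tau)$, and Lemma \ref{halve} yields (i) and (ii) there.
\end{proof}

\section{Basic estimates of normalized solutions}\label{S3}
\subsection{Mean oscillation bounds}
\begin{lemma}\label{bmo}
At each regular time, $\|\nabla u\|_{L^q(\Omega)}\le C$. Moreover, for all
$x\in\overline\Omega$ and $r>0$,
\[
\fint_{\Omega_r(x)}\Big(|\nabla u-(\nabla u)_{\Omega_r(x)}|^q
+|\pi-(\pi)_{\Omega_r(x)}|^q\Big)\le C.
\]
\end{lemma}
\begin{proof}
We have $-\Delta u+\nabla\pi=\divx Z+(h-\partial_tu)$, with $|Z|\le K$ and
$\|h-\partial_tu\|_2\le K$. So \eqref{stokes} gives the first claim, and also
the second when $r\ge R_0$.

For $r<R_0$ we split the solution by linearity. The part generated by
$h-\partial_tu$ is bounded in $W^{2,2}\times W^{1,2}$. After extension to
$\R^2$, the Sobolev--Poincar\'e inequality gives the required bound for it. The
part generated by $Z1_{B_{4r}(x)}$ satisfies
$\|\nabla v\|_q+\|\pi\|_q\le Cr^{2/q}$.

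For $l\ge2$ and $s=2^lr$, let $(v_l,\pi_l)$ be the part generated by
$Z1_{B_{2s}(x)\setminus B_s(x)}$. It satisfies
$\|\nabla v_l\|_q+\|\pi_l\|_q\le Cs^{2/q}$ and solves the homogeneous Stokes
system in $\Omega_s(x)$. The local interior and boundary estimates
\cite[\S\S IV.4--IV.5]{Ga}, rescaled, give
$|\nabla^2v_l|+|\nabla\pi_l|\le C/s$ in $\Omega_{s/2}(x)$. Hence $\nabla v_l$
and $\pi_l$ oscillate by at most $C2^{-l}$ on $\Omega_r(x)$. Summing over $l$
completes the proof.
\end{proof}

\subsection{Reference flows}
\begin{lemma}\label{ref}
Let $(x_0,R)$ be admissible, and let $t_1$ be a regular time. There is a smooth
solenoidal field $a=a(x)$ such that
\begin{equation}\label{refest}
\fint_{\Omega_{2R}(x_0)}\Big(R^{-q}|u(t)-a|^q+|\nabla u(t)-\nabla a|^q\Big)\le C
\end{equation}
for all regular $t$ with $|t-t_1|\le8R^2$. If $B_{2R}(x_0)\subset\Omega$, then
$a$ is affine. If $x_0\in\partial\Omega$, then $a=\gamma\nabla^\perp(d^2/2)$
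with a constant $|\gamma|\le CR^{-1/2}$. In both cases
$|\nabla^2a|\le CR^{-1/2}$.
\end{lemma}
\begin{proof}
Let $A$ be the mean of $\nabla u(t_1)$ over $\Omega_{2R}(x_0)$. It is
trace-free, and $|A|\le CR^{-2/q}\le CR^{-1/2}$. By Lemma \ref{bmo} and
Poincar\'e's inequality, some affine map $\ell$ with $\nabla\ell=A$ satisfies
\eqref{refest} at time $t_1$. In the interior case we take $a:=\ell$.

In the boundary case, put $\mathbf n:=\nabla d(x_0)$ and
$\mathbf t:=\nabla^\perp d(x_0)$. Since $u=0$ on $\partial\Omega$, the trace
inequality gives $\fint_{\partial\Omega\cap B_{2R}(x_0)}|\ell|^2\le CR^2$. This
arc lies within $CR^2$ of its tangent line, so $|A\mathbf t|\le C+CR|A|\le C$.
As $A$ is trace-free, it follows that
$|A-\gamma\,\mathbf t\otimes\mathbf n|\le C$ for
$\gamma:=\mathbf t\cdot A\mathbf n$. The field $a:=\gamma\nabla^\perp(d^2/2)$
vanishes on $\partial\Omega$ and satisfies
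$|\nabla a-\gamma\,\mathbf t\otimes\mathbf n|\le C|\gamma|R\le C$. Poincar\'e's
inequality gives \eqref{refest} at time $t_1$.

At other times, \eqref{bounds} gives $\|u(t)-u(t_1)\|_2\le8KR^2$. So the
$L^2$-mean of $u(t)-a$ is at most $CR$. By Lemma \ref{bmo}, there is an affine
map $\ell'$ such that \eqref{refest} holds with $a+\ell'$ in place of $a$. The
$L^2$-mean of $\ell'$ is then at most $CR$. Hence
$|\ell'|+R|\nabla\ell'|\le CR$ on $\Omega_{2R}(x_0)$, and \eqref{refest}
follows.
\end{proof}

\subsection{$L^2$-energy estimates}
At a regular time, put $\sigma:=\nabla u+Z-\pi\,\mathrm{id}$. Then
$-\divx\sigma=h-\partial_tu$. Since $\divx u=0$ and $\partial J$ is monotone,
the pair $(w,\sigma)=(u,\sigma)$ satisfies
\begin{equation}\label{mono}
\big(\sigma(x)-\sigma(y)\big):\big(\nabla w(x)-\nabla w(y)\big)
\ge|\nabla w(x)-\nabla w(y)|^2
\end{equation}
for all $x,y$ outside a null set. This property is preserved when we add an
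affine map to $w$ or a constant to $\sigma$.

Let $\Pi$ be $\R^2$ or $\{x_2>0\}$. Write $\Pi_R:=\Pi\cap B_R(0)$ and
$D_R:=\Pi_{2R}\setminus\Pi_R$.

\begin{lemma}\label{energy}
Let $w\in W^{1,2}(\Pi_{3R})$ and $\sigma,b\in L^2(\Pi_{3R})$ satisfy
\eqref{mono} and $-\divx\sigma=b$. If $\Pi=\R^2$, let $i\in\{1,2\}$. Otherwise
let $i=1$, and assume that $w=0$ on $\{x_2=0\}$. Then, for every constant matrix
$\sigma_0$,
\begin{equation}\label{H2}
\int_{\Pi_R}|\nabla\partial_iw|^2\le
C\int_{\Pi_{3R}}\Big(R^{-2}|\sigma-\sigma_0|^2+R^{-2}|\nabla w|^2+|b|^2\Big).
\end{equation}
If in addition $b=0$ and $\nabla\partial_iw\in L^2(\Pi_{3R})$, then
\begin{equation}\label{hole}
\int_{\Pi_R}|\nabla\partial_iw|^2\le
\frac CR\|\sigma-\sigma_0\|_{L^2(\Pi_{3R})}\|\nabla\partial_iw\|_{L^2(D_R)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta_s$ be the difference quotient in $x_i$, with $0<s<R/2$. Put
$\phi:=\Delta_sw-c$, where $c\in\R^2$, and $c=0$ in the half-plane. Let $\eta$
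be a standard cut-off function between $B_R$ and $B_{2R}$. We test the equation
for $\Delta_s\sigma$ with $\eta^2\phi$ and use \eqref{mono}. In the remaining
terms we move the difference quotient away from $\sigma$ and $b$. This gives
\begin{align*}
\int\eta^2|\nabla\phi|^2
&\le\int(\sigma-\sigma_0):\Delta_{-s}(\phi\otimes\nabla\eta^2)
-\int b\cdot\Delta_{-s}(\eta^2\phi)\\
&\le\frac CR\|\sigma-\sigma_0\|_2
\Big(\|\eta\nabla\phi\|_{L^2(D_R)}+\frac1R\|\phi\|_{L^2(D_R)}\Big)
+C\|b\|_2\Big(\|\eta\nabla\phi\|_2+\frac1R\|\phi\|_{L^2(D_R)}\Big).
\end{align*}
With $c=0$, Young's inequality gives \eqref{H2}. For \eqref{hole}, let $s\to0$
and apply Poincar\'e's inequality on $D_R$. In the plane we choose
$c=(\partial_iw)_{D_R}$. In the half-plane we use that $\partial_1w$ has zero
trace.
\end{proof}

\section{Degenerate case}\label{S4}
\subsection{A Liouville theorem}
\begin{lemma}\label{liouville}
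Let $w\in W^{1,2}(\Pi_R)$ and $\sigma\in L^2(\Pi_R)$ for every $R$. Assume
\eqref{mono}, $\divx w=0$, $\divx\sigma=0$, and $w=0$ on $\partial\Pi$. If
\begin{equation}\label{growth}
\int_{\Pi_R}\Big(|\sigma-(\sigma)_{\Pi_R}|^2+|\nabla w-(\nabla w)_{\Pi_R}|^2\Big)
\le CR^2\qquad\text{for all }R\ge1,
\end{equation}
then $w$ is affine.
\end{lemma}
\begin{proof}
Let $i$ be as in Lemma \ref{energy}, and put
$E(R):=\int_{\Pi_R}|\nabla\partial_iw|^2$. By \eqref{growth}, the means
$(\nabla w)_{\Pi_R}$ grow at most logarithmically. So \eqref{H2} gives
$E(R)\le C\log^2(2R)$. On the other hand, \eqref{hole} gives
\[
E(2R)\ge E(R)+C^{-1}E(R)^2.
\]
If $E$ were positive somewhere, then along dyadic radii we would have
$E(R)\to\infty$, and then $E(2R)/E(R)\to\infty$. This contradicts the growth
bound. Thus $E\equiv0$, which settles the case $\Pi=\R^2$.

In the half-plane we obtain $\partial_1w=0$, and then $\partial_2w_2=0$. The
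only remaining entry of $\nabla w$ is $\gamma(x_2):=\partial_2w_1$. Fix a
non-negative $\zeta\in C_c^\infty(-1,1)$ of integral one, and set
\[
m_L(s):=\frac1L\int\sigma_{12}(x_1,s)\,\zeta(x_1/L)\,dx_1.
\]
Averaging \eqref{mono} in $x_1$ shows that
$|\gamma(s)-\gamma(s')|\le|m_L(s)-m_L(s')|$ for a.e.\ $s,s'$. Since
$\partial_2\sigma_{12}=-\partial_1\sigma_{11}$, for $0<s<s'<L$ we have
\[
|m_L(s')-m_L(s)|\le\frac C{L^2}\int_s^{s'}\!\!\int_{-L}^L
|\sigma_{11}-(\sigma_{11})_{\Pi_{2L}}|\le C\Big(\frac{s'-s}L\Big)^{1/2}.
\]
Letting $L\to\infty$ shows that $\gamma$ is constant.
\end{proof}

\subsection{Proof of the oscillation estimate}
\begin{proof}[Proof of Proposition \ref{deg}]
Suppose that the assertion fails. Then there are $K$-normalized solutions $u_k$
and cylinders $Q_{r_k}(x_k,t_k)$ on which $\Phi>\varepsilon$, although
$r_k\to0$ and $\|\partial_tu_k\|_{L^4(\Omega\times I_{r_k}(t_k))}\to0$. We pass
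to subsequences freely.

\emph{Step 1: rescaling.} On $\Omega^k:=r_k^{-1}(\Omega-x_k)$ and for $|s|<1$,
define
\[
(\tilde u_k,\tilde\sigma_k,b_k)(y,s):=
\big(r_k^{-1}u_k,\ \sigma_k,\ r_k(h_k-\partial_tu_k)\big)(x_k+r_ky,\,t_k+r_k^2s).
\]
At regular times, $-\divx\tilde\sigma_k=b_k$, $\|b_k\|_{L^2(\Omega^k)}\le K$,
and \eqref{mono} holds. By Lemma \ref{bmo}, the $L^q$-mean oscillations of
$\nabla\tilde u_k$ and $\tilde\sigma_k$ are uniformly bounded.

The space-time $L^4$-norms of $\partial_tu_k$ and $h_k$ are invariant under
this scaling. Since $q>4$, both $\partial_s\tilde u_k$ and $b_k$ tend to zero in
$L^4(\Omega^k\times(-1,1))$. Hence there are regular times $s_k$ such that
\begin{equation}\label{frozen}
\|b_k(s_k)\|_{L^4(\Omega^k)}\to0,\qquad
\sup_{|s|<1}\|\tilde u_k(s)-\tilde u_k(s_k)\|_{L^4(\Omega^k)}\to0.
\end{equation}

If $d(x_k)/r_k\to\infty$, then $\Omega^k$ converges to $\Pi=\R^2$, and we apply
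Lemma \ref{ref} at $x_k$. Otherwise $\Omega^k$ converges to a half-plane $\Pi$,
and we apply it at the boundary point nearest to $x_k$. In both cases we take
$R=r_k$ and the time corresponding to $s_k$. Let $a_k$ be the reference flow,
rescaled like $u_k$, and let $\ell_k$ be its first-order Taylor polynomial at
$0$. Since $|\nabla^2a_k|\le Cr_k^{1/2}$, we have $a_k-\ell_k\to0$ in $C^1$ on
bounded sets.

\emph{Step 2: the limit at the times $s_k$.} Put
$w_k:=\tilde u_k(s_k)-\ell_k$, and subtract from $\tilde\sigma_k(s_k)$ its mean
over $\Omega^k\cap B_1$. By \eqref{refest} and the oscillation bounds, $w_k$ is
bounded in $W^{1,q}$ and $\tilde\sigma_k(s_k)$ in $L^q$ on $\Omega^k\cap B_R$,
for each $R$. By \eqref{H2} on interior balls, $w_k$ is bounded in
$W^{2,2}_{\rm loc}(\Pi)$. Thus $w_k\to w$ strongly in $W^{1,2}_{\rm loc}(\Pi)$,
and $\tilde\sigma_k(s_k)\rightharpoonup\sigma$ weakly in $L^2_{\rm loc}(\Pi)$.

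These convergences preserve \eqref{mono} for a.e.\ pair $(x,y)$, and hence for
all pairs of Lebesgue points. The limits satisfy \eqref{growth}, $\divx w=0$,
and $\divx\sigma=0$ by \eqref{frozen}. In the half-plane case, the extensions
by zero of $\tilde u_k(s_k)-a_k$ are bounded in $W^{1,2}_{\rm loc}(\R^2)$, so
$w=0$ on $\partial\Pi$. After a rigid change of coordinates, Lemma
\ref{liouville} shows that $w$ is affine.

\emph{Step 3: arbitrary times.} Let $s_k'\in(-1,1)$ be any regular times, and
put $w_k':=\tilde u_k(s_k')-\ell_k$. By \eqref{frozen}, $w_k'\to w$ in
$L^2_{\rm loc}(\Pi)$. Together with the oscillation bound, this shows that
$\nabla w_k'$ is bounded in $L^q(\Omega^k\cap B_R)$ for each $R$. Since
$\|b_k(s_k')\|_2\le K$, \eqref{H2} again bounds $w_k'$ in
$W^{2,2}_{\rm loc}(\Pi)$. Therefore $\nabla w_k'\to\nabla w$ in
$L^2_{\rm loc}(\Pi)$. The $L^q$-bound excludes concentration at the boundary.
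As the times $s'_k$ are arbitrary, we conclude that
\[
\sup_{s\text{ regular}}
\|\nabla\tilde u_k(s)-\nabla\ell_k-\nabla w\|_{L^2(\Omega^k\cap B_1)}\to0.
\]
The matrix $\nabla\ell_k+\nabla w$ is constant. Hence $\Phi\to0$ on the chosen
cylinders, a contradiction.
\end{proof}

\section{Non-degenerate case}\label{S5}
We work under the assumptions of Proposition \ref{nondeg}, with
$\varepsilon\le R_0$ to be chosen. Constants may now depend on $\delta$, but not
on $\varepsilon$.

Write $z=(x,t_0)$. If $B_{4r}(x)\subset\Omega$, put $(x_0,R):=(x,2r)$.
Otherwise let $x_0$ be a nearest boundary point and put $R:=10r$. Then
$(x_0,R)$ is admissible, and $Q_r(z)\subset Q_{R/2}$. From now on, $Q_s$ and
$\Omega_s$ are centred at $(x_0,t_0)$ and $x_0$. Set
\[
\xi_0:=(\E u)_{Q_r(z)},\qquad e:=\E u-\xi_0.
\]
Since $R\le\rho/10$, \eqref{small} applies to all cylinders with centre in
$\overline{Q_{2R}}$ and radius at most $4R$. So, at each regular time in
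$I_{2R}(t_0)$,
\begin{equation}\label{esmall}
\fint_{\Omega_{2R}}|e|^2\le C\varepsilon^2,\qquad
\fint_{\Omega_s(y)}|e-(e)_{\Omega_s(y)}|^2\le\varepsilon^2
\quad(y\in\Omega_{2R},\ s\le4R).
\end{equation}

\subsection{Comparison estimates}
The linearized viscosity is $\A:=2\,\mathrm{id}+\nabla^2J(\xi_0)$. Since $J$ is
radial, $\A$ is a linear combination of the identity and $\xi_0\otimes\xi_0$.
By \eqref{law} and $|\xi_0|\ge2\delta$, its eigenvalues lie in
$[2,2+K/\delta]$.

We use the maximal regularity theorem of Bothe and Pr\"uss
\cite[Theorem 4.1]{BP}. On a time interval of length at most one and for
$F\in L^q$, the problem
\begin{equation}\label{linear}
\partial_tv-\divx(\A\E v)+\nabla P=F,\qquad\divx v=0\qquad\text{in }\Omega,
\end{equation}
with zero initial and boundary values, has a unique solution $v\in W^{2,1}_q$,
and
\begin{equation}\label{maxreg}
\|v\|_{W^{2,1}_q}+[\nabla v]_\alpha\le C_*\|F\|_{L^q}.
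\end{equation}
The H\"older seminorm is included by the parabolic Sobolev embedding
\cite[Chapter II, Lemma 3.3]{LSU}. The estimate is stable under small
perturbations of $\A$, and $\A$ ranges in a compact set. Thus $C_*$ depends
only on $\Omega$, $q$, $K$ and $\delta$.

Fix a smooth function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on
$[2,\infty)$. For $0<\mu\le\delta/2$, define
\[
N(\xi):=\zeta(|\xi|/\mu)\big[\nabla J(\xi_0+\xi)-\nabla J(\xi_0)
-\nabla^2J(\xi_0)\xi\big].
\]
By \eqref{law}, $|\nabla^3J|\le C$ on $\{|\xi|\ge\delta\}$. So the Lipschitz
constant $\lambda$ of $N$ is at most $C\mu$. We fix $\mu$ so small that
$\lambda\le1$ and $\lambda C_*$ is below a small absolute constant. The stress
$S:=2\E u+Z$ then decomposes as
\begin{equation}\label{decomp}
S-S_0=\A e+N(e)+G,\qquad|G|\le C|e|\,1_{\{|e|>\mu\}},
\end{equation}
where $S_0:=2\xi_0+\nabla J(\xi_0)$. Indeed, $G=0$ where $|e|\le\mu$, and
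elsewhere we use $|Z|\le K$.

\begin{lemma}\label{compare}
Let $R/2\le s<s'\le2R$ and $\Lambda:=R/(s'-s)$. There is a field $\tilde e$ on
$Q_s$ such that
\[
R^\alpha[\tilde e]_\alpha\le C\Lambda^3,\qquad
\|e-\tilde e\|_{L^2(Q_s)}\le C\|e\,1_{\{|e|>\mu\}}\|_{L^2(Q_{s'})}.
\]
If the last norm vanishes, then $u\in W^{2,1}_q(Q_s)$, and $\nabla u$ is
$\alpha$-H\"older continuous on $Q_s$.
\end{lemma}
\begin{proof}
\emph{Step 1: localization.} Take $a$ from Lemma \ref{ref}, with a regular time
$t_1\in I_{2R}(t_0)$. Since $\Omega_{2R}$ is simply connected, we can write
$u-a=\nabla^\perp\chi$ there. In the interior case we normalize $\chi(t)$ to
have mean zero. In the boundary case we require it to vanish on the arc
$\partial\Omega\cap B_{2R}(x_0)$. Note that
$\nabla^\perp\partial_t\chi=\partial_tu$. Put
$\bar\pi(t):=(\pi(t))_{\Omega_{2R}}$. By \eqref{bounds}, \eqref{refest}, Lemma
\ref{bmo} and the Sobolev--Poincar\'e inequality, each of
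\begin{equation}\label{list}
R^{-2}\chi,\quad R^{-1}(u-a),\quad\nabla(u-a),\quad\partial_t\chi,\quad
\xi_0-\E a,\quad R\nabla^2a,\quad S-S_0,\quad\pi-\bar\pi
\end{equation}
has $L^q(Q_{2R})$-norm at most $CR^{4/q}$.

Choose $\eta\in C_c^\infty(B_{s'}(x_0)\times I_{s'}(t_0);[0,1])$ with $\eta=1$
on $Q_s$ and $|\nabla^i\partial_t^l\eta|\le C\Lambda^{i+l}R^{-i-2l}$ for
$i+l\le3$. The field
\[
U:=\nabla^\perp(\eta\chi)=\eta(u-a)+\chi\nabla^\perp\eta,
\]
extended by zero, belongs to $L^2(I_{2R}(t_0);V_2)$. It satisfies
$\E U=\eta e+\Gamma$, where
\[
\Gamma:=\eta(\xi_0-\E a)+\operatorname{sym}\big((u-a)\otimes\nabla\eta\big)
+\E(\chi\nabla^\perp\eta).
\]
By \eqref{norm} and \eqref{decomp}, in $\Omega\times I_{2R}(t_0)$ we have
\begin{equation}\label{U}
\partial_tU-\divx\big(\A\E U+\eta N(e)+\eta G\big)
+\nabla\big(\eta(\pi-\bar\pi)\big)=F_0,
\end{equation}
with
\[
F_0:=\eta h-(S-S_0)\nabla\eta+(\pi-\bar\pi)\nabla\eta+(u-a)\partial_t\eta
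+\partial_t(\chi\nabla^\perp\eta)-\divx(\A\Gamma).
\]
The bounds on the quantities \eqref{list} give
\begin{equation}\label{F0}
\|F_0\|_{L^q}+\|\nabla\Gamma\|_{L^q}+\|\nabla\eta\|_{L^q}
\le C\Lambda^3R^{4/q-1}=C\Lambda^3R^{-\alpha}.
\end{equation}

\emph{Step 2: the comparison flow.} Define $\mathcal N(c,\xi):=cN(\xi/c)$ for
$c>0$, and $\mathcal N(0,\xi):=0$. As $N$ has compact support,
\[
|\mathcal N(c,\xi)-\mathcal N(c',\xi')|\le\lambda|\xi-\xi'|+C|c-c'|.
\]
Moreover, $\eta N(e)=\mathcal N(\eta,\E U-\Gamma)$. For a solenoidal
$v\in W^{2,1}_q(\Omega\times I_{2R}(t_0))$ with zero initial and boundary
values, let $\mathcal Tv$ solve \eqref{linear} with
$F:=F_0+\divx\mathcal N(\eta,\E v-\Gamma)$. By \eqref{maxreg}, \eqref{F0} and
the choice of $\mu$,
\[
\|\mathcal Tv\|_{W^{2,1}_q}+[\nabla\mathcal Tv]_\alpha
\le\tfrac12\|v\|_{W^{2,1}_q}+C_1\Lambda^3R^{-\alpha}.
\]
So $\mathcal T$ preserves the ball of radius $2C_1\Lambda^3R^{-\alpha}$. By weak
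compactness, this ball is complete for the metric $\|\E v-\E v'\|_{L^2}$. The
energy estimate shows that $\mathcal T$ contracts this metric by the factor
$\lambda/2$. Hence there is a fixed point $v$, and
$[\nabla v]_\alpha\le C\Lambda^3R^{-\alpha}$.

\emph{Step 3: comparison.} Subtract the equation for $v$ from \eqref{U}, and
test with $U-v$. Both fields vanish initially, so
\[
2\|\E(U-v)\|_{L^2}\le\lambda\|\E(U-v)\|_{L^2}+\|\eta G\|_{L^2}.
\]
Thus $\|\E(U-v)\|_{L^2}\le\|\eta G\|_{L^2}$. On $Q_s$, the field
$\Gamma=\xi_0-\E a$ is independent of time and satisfies
$|\nabla\Gamma|\le C/R$. Therefore $\tilde e:=\E v-\Gamma$ has the stated
H\"older bound. Also $e-\tilde e=\E(U-v)$ on $Q_s$, so \eqref{decomp} gives the
$L^2$-estimate. If $\eta G=0$, then $u=a+v$ on $Q_s$.
\end{proof}

\subsection{Interpolation inequalities}
\begin{lemma}\label{interp}
Let $R\le s\le2R$ and $D:=\Omega_s$. Assume that $\fint_D|\phi|\le m$, and that
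the mean oscillation of $\phi$ on every set $D\cap B_{r'}(y)$ with $y\in D$ is
at most $m$. Then $\int_D|\phi|^4\le Cm^2\int_D|\phi|^2$.
\end{lemma}
\begin{proof}
By scaling and a bi-Lipschitz change of variables, we may assume that $D$ is
the unit square. The sharp maximal function relative to $D$ satisfies
$\phi^\sharp\le Cm$. The Fefferman--Stein and Hardy--Littlewood inequalities
\cite[Chapter 6]{GM} give
\[
\|\phi-(\phi)_D\|_4^4\le C\|\phi^\sharp\|_4^4\le Cm^2\|\phi^\sharp\|_2^2
\le Cm^2\|\phi\|_2^2.
\]
Finally, $|(\phi)_D|^4\le Cm^2\|\phi\|_2^2$.
\end{proof}

We also need an elementary estimate. Let $R\le s\le2R$ and $0<y\le1\le M$.
Suppose that $\|\phi\|_{L^2(Q_s)}\le CR^2y$ and $R^\alpha[\phi]_\alpha\le CM$.
Averaging over the intersection of $Q_s$ with a cylinder of radius
$y^{1/(\alpha+2)}R$ gives
\begin{equation}\label{sup}
\sup_{Q_s}|\phi|\le CMy^\varsigma,\qquad\varsigma:=\frac\alpha{\alpha+2}.
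\end{equation}

\subsection{Proof of the non-degenerate estimate}
\begin{proof}[Proof of Proposition \ref{nondeg}]
For $i\ge0$, put $s_i:=(1+2^{-i})R$, $Q^i:=Q_{s_i}$ and
\[
y_i:=R^{-2}\|e\,1_{\{|e|>\mu\}}\|_{L^2(Q^i)}.
\]
Lemma \ref{compare} provides fields $e_i$ on $Q^{i+1}$ with
\begin{equation}\label{ei}
R^\alpha[e_i]_\alpha\le C8^i,\qquad\|e-e_i\|_{L^2(Q^{i+1})}\le CR^2y_i.
\end{equation}
We set $e_{-1}:=0$ and $y_{-1}:=R^{-2}\|e\|_{L^2(Q^0)}$, so that \eqref{ei} also
holds for $i=-1$. The sequence $y_i$ is non-increasing. By \eqref{esmall},
$y_{-1}\le C\varepsilon\le1$ for small $\varepsilon$. Applying \eqref{sup} to
$e_i-e_{i-1}$ yields
\begin{equation}\label{step}
\sup_{Q^{i+1}}|e_i-e_{i-1}|\le C8^iy_{i-1}^\varsigma\qquad(i\ge0).
\end{equation}

Let $\kappa:=16^{-1/\varsigma}$. We claim that $y_i\le\kappa^iy_{-1}$ for all
$i\ge0$, provided $\varepsilon$ is small. This is clear for $i=0$. If it holds
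up to the index $i$, then summing \eqref{step} gives
\[
\sup_{Q^{i+1}}|e_i|\le C\varepsilon^\varsigma\sum_{l\ge0}8^l16^{-(l-1)_+}
\le C_2\varepsilon^\varsigma,
\]
with $C_2$ independent of $i$. We require $C_2\varepsilon^\varsigma\le\mu/2$. On
$Q^{i+1}\cap\{|e|>\mu\}$ we then have
\[
|e|\le2|e-e_i|\le\frac4\mu|e-e_i|^2.
\]
By \eqref{esmall} and the bound on $e_i$, Lemma \ref{interp} applies to $e-e_i$
on $\Omega_{s_{i+1}}$ at each regular time, with $m=C\varepsilon^\varsigma$.
Integrating in time and using \eqref{ei}, we obtain
\[
R^4y_{i+1}^2\le C\iint_{Q^{i+1}}|e-e_i|^4
\le C\varepsilon^{2\varsigma}\iint_{Q^{i+1}}|e-e_i|^2
\le C_3\varepsilon^{2\varsigma}R^4y_i^2.
\]
The constant $C_3$ is independent of $i$. The requirement
$C_3\varepsilon^{2\varsigma}\le\kappa^2$ closes the induction.

Consequently $y_i\to0$, which means that $|e|\le\mu\le\delta$ a.e.\ in $Q_R$.
Lemma \ref{compare} with $(s,s')=(R/2,R)$ gives the remaining assertions, since
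$Q_r(z)\subset Q_{R/2}$.
\end{proof}

\end{document}
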